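\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\aut{\operatorname{Aut}}
\def\rea{\operatorname{Re}}
\def\CC{\mathbb C}
\def\DD{\mathbb D}

\title[Proper mappings of quasi-circular domains]{Rationality and factorization of proper holomorphic mappings between quasi-circular domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every origin-preserving proper holomorphic mapping between bounded quasi-circular domains in $\CC^n$ is rational. For circular domains Bell had shown that it is algebraic. No regularity of the boundaries is assumed.

This follows from a factorization of all proper holomorphic mappings between bounded pseudoconvex quasi-balanced domains. After a finite homogeneous covering, such a mapping is a product of finite Blaschke products and an automorphism of an auxiliary domain, composed on both sides with polynomial mappings.

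We also determine the targets for which all origin-preserving proper mappings are polynomial.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Given positive integer weights $m_1,\ldots,m_n$, write
$$t\cdot z=(t^{m_1}z_1,\ldots,t^{m_n}z_n),\qquad t\in\CC,\ z\in\CC^n.$$
A domain is \emph{quasi-circular} if, for some choice of weights, it is mapped into itself by $z\mapsto t\cdot z$ whenever $|t|=1$. It is \emph{quasi-balanced} if this holds whenever $|t|\leq1$. For equal weights one speaks of circular and balanced domains. The source and the target of a mapping may have different weights.

H.~Cartan \cite{Car} proved that an origin-preserving biholomorphism between bounded circular domains is linear. In the quasi-circular case it is polynomial \cite{Kau}. The main general results on a proper holomorphic mapping $f:D\to G$ between bounded circular domains containing the origin are due to S.~Bell. He showed that $f$ is polynomial if $f^{-1}(0)=\{0\}$ \cite{Bel1}, rational if the Bergman kernel of $D$ is rational \cite{Bel2}, and algebraic if $f(0)=0$ \cite{Bel3}. Conditions under which the polynomial in the first result is homogeneous were found in \cite{Ber-Pat} and \cite{Kos2}.

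Blaschke products show that Cartan's normalization $f(0)=0$ does not make $f$ a polynomial. The results above leave open whether it makes $f$ rational. We prove that it does.

\begin{theorem}\label{rat}
Let $D,G\subset\CC^n$ be bounded quasi-circular domains containing the origin. Every proper holomorphic mapping $f:D\to G$ with $f(0)=0$ is rational.
\end{theorem}

Without the normalization $f$ may be transcendental, see Example~\ref{ex}.

Theorem~\ref{rat} comes from a description of all proper holomorphic mappings between such domains. Descriptions of this kind have been obtained for particular families, among them the ball \cite{Ale}, irreducible symmetric domains (see \cite{Bha-Jan} and its references), complex ellipsoids \cite{Din-Sel}, the symmetrized polydisc \cite{Edi-Zwo} and Reinhardt domains in $\CC^2$ \cite{Isa-Kru}. In the general case we allow the intermediate spaces to be singular.

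By a \emph{cone} we mean an irreducible normal affine variety $V$ with an algebraic $\CC^*$-action such that $\CC[V]=\bigoplus_{d\geq0}\CC[V]_d$ and $\CC[V]_0=\CC$. Here $\CC[V]_d$ is the finite-dimensional space of regular functions that are homogeneous of degree $d$. The vertex is denoted by $0$, and quasi-balanced domains in $V$ are defined as above. A \emph{homogeneous covering} is a finite surjective morphism of cones such that $\sigma(t\cdot v)=t^N\cdot\sigma(v)$ for some $N\geq1$. A regular mapping of cones \emph{has homogeneous components} if it pulls back some system of homogeneous generators of the coordinate ring to homogeneous functions, all degrees being positive.

We say that $G$ \emph{has a polydisc factor} if a polynomial automorphism of $\CC^n$ fixing $0$ maps $G$ onto a product $Q(\DD^k)\times G_0$ with $1\leq k\leq n$, where $Q:\CC^k\to\CC^k$, $Q(0)=0$, is the polynomial quotient map of a finite group of unitary monomial matrices. The disc and the symmetrized polydiscs are examples of the domains $Q(\DD^k)$.

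\begin{theorem}\label{fac}
Let $D,G\subset\CC^n$ be bounded pseudoconvex quasi-balanced domains and let $f:D\to G$ be a proper holomorphic mapping. Then there are an integer $0\leq k\leq n$, a bounded quasi-balanced domain $M$ in a cone $V_0$ of dimension $n-k$, and
\begin{itemize}
\item[(i)] homogeneous coverings $\sigma:\widehat V\to\CC^n$ and $q:\CC^k\times V_0\to\CC^n$ of the source and the target space, with $q^{-1}(G)=\DD^k\times M$,
\item[(ii)] a regular mapping $p:\widehat V\to\CC^k\times V_0$ with homogeneous components which maps $\widehat D=\sigma^{-1}(D)$ properly onto $\DD^k\times M$,
\item[(iii)] non-constant finite Blaschke products $B_1,\ldots,B_k$ and $\Phi\in\aut(M)$,
\end{itemize}
such that
\begin{equation}\label{main}
f\circ\sigma=q\circ(B_1\times\cdots\times B_k\times\Phi)\circ p\qquad\text{on }\widehat D.
\end{equation}
If $k=0$, then $\sigma$ is the identity. If $k\geq1$, then $G$ has a polydisc factor.
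\end{theorem}

Conversely, every $f$ satisfying (\ref{main}) is proper. Pseudoconvexity is not a restriction, because one may pass to the envelopes of holomorphy (Remark~\ref{env}). The factorization also tells us exactly when Bell's hypothesis $f^{-1}(0)=\{0\}$ follows from $f(0)=0$.

\begin{corollary}\label{pol}
Let $G\subset\CC^n$ be a bounded pseudoconvex quasi-balanced domain.

a) Suppose that $G$ has no polydisc factor. Then every $f:D\to G$ as in Theorem~\ref{rat} is polynomial and satisfies $f^{-1}(0)=\{0\}$. If moreover $df(0)$ is invertible, then $f$ is biholomorphic.

b) If $G$ has a polydisc factor, then it has a non-polynomial proper holomorphic self-mapping fixing the origin.
\end{corollary}

Part a) applies, for instance, whenever $\partial G$ contains no germ of a complex hypersurface.

The proofs study the multivalued vector field $Y$ obtained by pushing the Euler field of $D$ forward by $f$. We show that $Y$ is always algebraic. For this we use the fact that pairing with a polynomial in the Bergman space only involves a finite jet at the origin. This fact underlies Bell's extension theorem \cite{Bel1} and its quasi-circular version due to Kosi\'nski \cite{Kos1}. Next we apply the reflection principle to the pairing of $Y$ with the conormal of $\partial G$ along discs through the origin, as is done for stationary discs \cite{Lem}. It turns out that either $Y$ is branched only along invariant hypersurfaces, or $G$ splits off a polydisc factor. In the second case the variables separate, as in the Remmert--Stein theorem \cite{Rem-Ste}.

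\bigskip

We denote the unit disc by $\DD$. The Euler fields $\sum m_iz_i\,\partial/\partial z_i$ of the source and of the target are $E_D$ and $E_G$, and their lifts to coverings are denoted in the same way. A hypersurface is \emph{invariant} if the Euler field is tangent to it. The differential of $f$ is $df$; primes never denote derivatives. Both theorems are classical for $n=1$, so we assume that $n\geq2$.

\section{The image of the Euler field under a proper mapping}

We first record how homogeneous coverings will be recognized.

\begin{lemma}\label{cov}
Let $\Omega\subset\CC^N$ be a pseudoconvex quasi-balanced domain, possibly $\CC^N$ itself. Let $X\to\Omega$ be a finite surjective holomorphic mapping from a connected normal space, and assume that it is ramified only over invariant hypersurfaces. Then $X$ is isomorphic over $\Omega$ to $\sigma^{-1}(\Omega)$ for a homogeneous covering $\sigma:V\to\CC^N$.
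\end{lemma}

\begin{proof}
By purity the branch locus is a hypersurface or is empty, and it is preserved by the circle action. Taking a non-zero homogeneous component of a holomorphic function vanishing on it, we find that it lies in the zero set $Z$ of a non-zero homogeneous polynomial. The inclusion $\Omega\setminus Z\subset\CC^N\setminus Z$ is a homotopy equivalence, so the unramified covering extends over $\CC^N\setminus Z$. It is algebraic by the Riemann existence theorem \cite[Exp.~XII]{SGA}. Let $V$ be the normalization of $\CC^N$ in its function field. After $t$ is replaced by a power of $t$, the action lifts to the covering and hence to $V$. As $\CC[V]$ is integral over the polynomial ring, $V$ is a cone. A normal finite covering is determined by its unramified part, so $X\cong\sigma^{-1}(\Omega)$.
\end{proof}

In the rest of this section and in the next one, $f:D\to G$ is as in Theorem~\ref{fac}. The coordinates in the target are $w_1,\ldots,w_n$ and their weights are $m_1,\ldots,m_n$. Let $g_1,\ldots,g_\delta$ be the local inverses of $f$ near a regular value, and put
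$$Y_a=df(E_D)\circ g_a,\qquad a=1,\ldots,\delta.$$

\begin{lemma}\label{alg}
The function
$$P(w,\eta,\lambda)=\prod_{a=1}^{\delta}\bigl(\lambda-\eta(Y_a(w))\bigr),\qquad \eta\in(\CC^n)^*,\ \lambda\in\CC,$$
is a polynomial in $(w,\eta,\lambda)$.
\end{lemma}

\begin{proof}
Let $\mathcal H(D)$ be the Hilbert space of square integrable holomorphic $n$-forms on $D$. The circle acts on it unitarily. Hence $\mathcal H(D)$ is the orthogonal sum of the finite-dimensional spaces $\mathcal H_j(D)$ of polynomial forms on which the Lie derivative $L=L_{E_D}$ is multiplication by $j$. The same applies to $G$. The adjoint of $f^*:\mathcal H(G)\to\mathcal H(D)$ is $f_*\theta=\sum_a g_a^*\theta$.

Let $\omega$ be a polynomial form. By orthogonality, $\langle\,\cdot\,,\omega\rangle_G$ depends only on a finite jet at $0$. It is therefore bounded by a constant times the $L^2$-norm over a ball $U\Subset G$ centered at $0$. By properness $f^{-1}(U)\subset r\cdot D$ for some $r<1$. Thus for $\theta\in\mathcal H_j(D)$
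$$|\langle\theta,f^*\omega\rangle_D|=|\langle f_*\theta,\omega\rangle_G|\leq C\|\theta\|_{L^2(r\cdot D)}=Cr^j\|\theta\|_{L^2(D)}.$$
So the homogeneous components of $f^*\omega$ decay exponentially. Consequently, for every $\nu\geq1$ the operator $\mathcal A_\nu=f_*L^\nu f^*$ maps polynomial forms into $\mathcal H(G)$, and
\begin{equation}\label{sym}
\langle\mathcal A_\nu\omega_1,\omega_2\rangle_G=\langle\omega_1,\mathcal A_\nu\omega_2\rangle_G
\end{equation}
for polynomial forms $\omega_1,\omega_2$.

Over the regular values $\mathcal A_\nu=\sum_aL_{Y_a}^\nu$. This is a differential operator whose symbol of order $\nu$ is $\sum_a\eta(Y_a)^\nu$. Its coefficients are recovered inductively from its values on monomials, so they are holomorphic on all of $G$. Hence $\mathcal A_\nu$ lowers degrees by at most $c=\nu\max m_i$. By (\ref{sym}), if $\omega_1\in\mathcal H_j(G)$, then $\mathcal A_\nu\omega_1$ is orthogonal to $\mathcal H_i(G)$ for all $i>j+c$. Thus $\mathcal A_\nu$ preserves polynomial forms, and its coefficients are polynomials. In particular all the sums $\sum_a\eta(Y_a)^\nu$ are polynomials, and Newton's identities finish the proof.
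\end{proof}

The algebraic set $\{(w,y):P(w,\eta,\eta(y))=0\text{ for all }\eta\}$ is finite over $\CC^n$. Its part over $G$ is the irreducible set $(f,df(E_D))(D)$. Let $S$ be the irreducible component containing this part. We regard $S$ as the graph of a multivalued algebraic vector field $Y$ on $\CC^n$, whose components are integral over $\CC[w]$. Fix an algebraic hypersurface $Z$ outside of which $S$ is locally a disjoint union of graphs. For $w\notin Z$ the roots of $P(w,\eta,\cdot)$ are the values of $\eta$ on the branches of $Y(w)$.

Let $u$ be the logarithm of the Minkowski functional of $G$, so that
$$G=\{u<0\},\qquad u(t\cdot w)=u(w)+\log|t|.$$
It is plurisubharmonic, because the Hartogs domain $\{(t,w):t\cdot w\in G\}$ is pseudoconvex. It is locally bounded outside $0$ and its sublevel sets are bounded. It need not be continuous.

Plurisubharmonic functions belong to $W^{1,1}_{\rm loc}$. Hence they are approximately differentiable almost everywhere, and two of them have the same differential almost everywhere on the set where they agree (see \cite{Eva-Gar}). Put $\xi=2\partial u$, so that $du=\rea\xi$. Call $w$ \emph{good} if $u$ is approximately differentiable at $w$ and $\xi_w(E_G)=1$. Almost every point is good. Both the set of good points and the form $\xi$ are $\CC^*$-invariant. We keep the symbols $u,\xi,w_i$ for their pull-backs by finite mappings.

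\begin{lemma}\label{lio}
Let $X$ be an irreducible affine variety with a finite morphism to $\CC^n$, and let $R$ be a rational vector field on $X$. If $u$ is constant along the local complex orbits of $R$ in a non-empty Zariski open set $X^\circ$, then $R=0$. In particular, $R=0$ if $\dim X=n$ and $\xi(R)=0$ almost everywhere.
\end{lemma}

\begin{proof}
After multiplication by a non-zero regular function, $R$ is regular and vanishes outside $X^\circ$. An orbit starting in $X^\circ$ then remains there, so it lies in a level set of $u$ and is bounded. It is therefore defined for all complex times, and it is constant by Liouville's theorem.

If $\xi(R)=0$ almost everywhere on an open set where $X$ is smooth and $R$ is regular, then the local flow of $R$ preserves $u$ almost everywhere. It preserves $u$ everywhere, as plurisubharmonic functions that agree almost everywhere are equal.
\end{proof}

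\begin{lemma}\label{real}
If $w\notin Z$ is good and $u(w)=0$, then $\xi_w(Y(w))$ is real for every branch of $Y$.
\end{lemma}

\begin{proof}
Let $\varphi_\theta$ be the local flow of $iY$ near $w$. If $\tilde w\in G$ is close to $w$, then $(\tilde w,Y(\tilde w))=(f,df(E_D))(z)$ for some $z\in D$. The curve $(f,df(E_D))(e^{i\theta}\cdot z)$ stays on the same sheet of $S$ as long as its projection stays near $w$. Hence $\varphi_\theta(\tilde w)=f(e^{i\theta}\cdot z)\in G$, and the local flow preserves $G$.

As $\varepsilon\to0^+$, the sets $\varepsilon^{-1}(G-w)$ converge locally in measure to the half-space $\{\rea\xi_w<0\}$. The holomorphic mappings $x\mapsto\varepsilon^{-1}(\varphi_{\varepsilon\theta}(w+\varepsilon x)-w)$ converge locally uniformly to the translation by $i\theta Y(w)$. These translations therefore preserve the half-space, that is, $\rea\xi_w(iY(w))=0$.
\end{proof}

Below, $\pi:V\to\CC^n$ denotes a homogeneous covering of the target space. We put $y=(y_2,\ldots,y_n)$, where $y_i=w_i^{m_1}/w_1^{m_i}$. If $\ell\neq0$ is an algebraic function with $E_G\ell=\ell$, then $(\ell,y)$ are local coordinates outside an invariant hypersurface, and $E_G=\ell\,\partial/\partial\ell$.

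\begin{lemma}\label{one}
Let $\ell\neq0$ be a rational function on $V$ with $E_G\ell=\ell$. If $u-\log|\ell|$ equals a constant $c$ on a set of positive measure, then $d(Y\ell)\wedge d\ell=0$ for every branch of $Y$. Thus $Y\ell$ is an algebraic function of $\ell$.
\end{lemma}

\begin{proof}
The good points at which $u=\log|\ell|+c$ and $\xi=d\ell/\ell$ form a $\CC^*$-invariant set of positive measure. Take a generic density point of this set, and move it along its orbit to a point $v$ with $u(v)=0$ and $\pi(v)\notin Z$. In the coordinates $(\ell,y)$ near $v$ the set has the form $\{y\in A_0\}$, where $A_0$ has positive measure. Fix a value of $\ell$ near $\ell(v)$ with $|\ell|=e^{-c}$. By Lemma~\ref{real}, for every branch of $Y$ the holomorphic function $y\mapsto Y\ell/\ell$ is real on $A_0$. So it is constant. Thus $\partial(Y\ell)/\partial y$ vanishes on a real hypersurface, and hence near $v$. The assertion follows by analytic continuation.
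\end{proof}

\section{Splitting of the target domain}

By a \emph{face} on $V$ we mean a pair $(\ell,T)$, consisting of a non-zero rational function and a rational vector field, such that
$$E_G\ell=T\ell=\ell$$
and $\xi(T)=0$ almost everywhere outside a set of the form
$$A=\{u-\log|\ell|\in C\},\qquad C\subset\mathbb R\text{ finite}.$$
The model is the pair $(w_1,w_1\partial/\partial w_1)$ for $G=\DD\times G_0$. Almost everywhere on $A$ we have $\xi=d\ell/\ell$. Hence $\xi(T)=1_A$ almost everywhere, and $A$ coincides with $\{\xi=d\ell/\ell\}$ up to a null set. By Lemma~\ref{lio}, $A$ has positive measure.

\begin{lemma}\label{uni}
Let $(\ell,T)$ and $(\tilde\ell,\widetilde T)$ be faces on $V$, with sets $A$ and $\widetilde A$. If $\tilde\ell/\ell$ is constant, then $T=\widetilde T$. Otherwise $A\cap\widetilde A$ is a null set and $T\tilde\ell=0$. Moreover, $T$ commutes with $E_G$.
\end{lemma}

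\begin{proof}
In the first case $\xi(T-\widetilde T)=0$ almost everywhere, and Lemma~\ref{lio} applies. In the second case $d\ell/\ell\neq d\tilde\ell/\tilde\ell$ almost everywhere, so $A\cap\widetilde A$ is null. Then $T\tilde\ell/\tilde\ell=\xi(T)=0$ almost everywhere on $\widetilde A$, so $T\tilde\ell\equiv0$. For the last assertion apply the first one to the translates of $(\ell,T)$ by the $\CC^*$-action.
\end{proof}

The next lemma contains the reflection argument.

\begin{lemma}\label{ref}
Let $W$ be an irreducible non-invariant hypersurface along which a branch of $Y$ is ramified. Then on some homogeneous covering there is a face $(\ell,T)$ such that
\begin{itemize}
\item[(a)] $\ell=1$ on a hypersurface lying over $W$,
\item[(b)] the functions $Tw_i$ have no poles along prime divisors which are neither zeros nor poles of $\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
For generic $w$, write the non-zero solutions $s$ of $s\cdot w\in Z$ as $s=1/\tilde\ell(w)$. The functions $\tilde\ell$ are algebraic, there are finitely many of them, and $E_G\tilde\ell=\tilde\ell$. Near a generic point of $W\subset Z$ one of them, say $\ell$, is equal to $1$ on $W$. A ramified branch has there a Puiseux expansion
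\begin{equation}\label{pui}
Y=\sum_{\nu\geq0}(\ell-1)^{\nu/r}R_\nu,
\end{equation}
where $R_\nu\neq0$ for some $\nu\notin r\mathbb Z$. The fields $R_\nu$ are combinations of $\ell\,\partial/\partial\ell$ and $\partial/\partial y_i$, with coefficients in a fixed finite extension of $\CC(y)$. These coefficients and the functions $\tilde\ell$ are ramified only over invariant hypersurfaces. By Lemma~\ref{cov} they are all rational on a homogeneous covering $V$.

Let $v\in V$ be such that $w=\pi(v)$ is good; we freely discard null sets of points $v$. The polynomial
$$P_w(s,\lambda)=P(s\cdot w,\xi_{s\cdot w},\lambda)$$
is monic in $\lambda$, and its coefficients are Laurent polynomials in $s$. By Lemma~\ref{real} they are real on the circle $|s|=e^{-u(w)}$. Hence the set of those $s\in\CC^*$ at which some root $\lambda(s)$ is ramified is symmetric under $s\mapsto e^{-2u(w)}/\overline s$. This set is contained in the set of the numbers $1/\tilde\ell(v)$.

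By (\ref{pui}) and analytic continuation in $v$, one of the roots near $s=1/\ell(v)$ is
$$\lambda(s)=\sum_{\nu\geq0}(s\ell(v)-1)^{\nu/r}\,\xi_v(R_\nu).$$
Suppose that $\xi_v(R_\nu)\neq0$ for some $\nu\notin r\mathbb Z$. Then this root is ramified, and the symmetry gives $e^{-2u(v)}\overline{\ell(v)}=1/\tilde\ell(v)$ for some $\tilde\ell$. In other words,
$$\frac{\tilde\ell(v)}{\ell(v)}=\frac{e^{2u(v)}}{|\ell(v)|^2}.$$
A non-constant rational function is real only on a null set, so we may assume that $\tilde\ell/\ell$ is constant. We have found a finite set $C$ such that, for all $\nu\notin r\mathbb Z$,
$$\xi(R_\nu)=0\quad\text{almost everywhere outside }A=\{u-\log|\ell|\in C\}.$$

By Lemma~\ref{lio}, $A$ has positive measure. By Lemma~\ref{one}, $Y\ell$ does not depend on $y$, so $R_\nu\ell=c_\nu\ell$ with constants $c_\nu$. Thus $\xi(R_\nu)=c_\nu1_A$ for $\nu\notin r\mathbb Z$. Applying Lemma~\ref{lio} again, we see that these $c_\nu$ do not all vanish, and that $R_\nu=c_\nu T$ for all $\nu\notin r\mathbb Z$, with one field $T$. The pair $(\ell,T)$ is a face satisfying (a).

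Let $Y^*$ be the branch obtained from (\ref{pui}) by going once around $W$. Then $Y-Y^*=\rho(\ell)T$, where $\rho$ is a non-zero algebraic function of one variable. Hence $\rho(\ell)Tw_i$ is integral over $\CC[w]$. Suppose that $Tw_i$ has a pole along a prime divisor $H$ which is neither a zero nor a pole of $\ell$. Since $Tw_i$ is homogeneous, $H$ is invariant, and so $\ell|_H$ is non-constant. The valuation of $H$ is then trivial on $\CC(\ell)$, and its extensions vanish on $\rho(\ell)$. This contradicts the integrality of $\rho(\ell)Tw_i$.
\end{proof}

There are finitely many hypersurfaces $W$ as in Lemma~\ref{ref}. Consider the resulting faces, together with all their Galois conjugates, on a common Galois homogeneous covering $\pi:V\to\CC^n$. Choose one face for each function $\ell$ up to constant factors. We obtain faces
$$(\ell_1,T_1),\ldots,(\ell_k,T_k)$$
with sets $A_1,\ldots,A_k$, all satisfying (b). If there is no such $W$, then $k=0$. By Lemma~\ref{uni},
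$$T_i\ell_j=\delta_{ij}\ell_j.$$
In particular the $\ell_j$ are algebraically independent. The Galois group acts on $(\ell_1,\ldots,\ell_k)$ by monomial matrices, and it permutes the $T_j$ accordingly. Dividing $V$ by the kernel of this action, we may assume that the action is faithful.

\begin{lemma}\label{reg}
The vector fields $T_j$ are regular on $V$.
\end{lemma}

\begin{proof}
By normality it suffices to exclude a pole along a prime divisor $H$. Suppose that there is one. Near a generic point of $H$ write $T_j=h^{1-e}R$. Here $h$ is a rational function vanishing to the first order on $H$, $e\geq2$, and the field $R$ is regular and does not vanish.

Assume first that $\ell_j$ has a zero or a pole along $H$. The equality $R\ell_j/\ell_j=h^{e-1}$ shows that $R$ is tangent to $H$. Since $n\geq2$, the function $u$ is bounded near generic points of $H$, so $A_j$ avoids their neighborhoods. There $\xi(R)=0$ almost everywhere, and $u$ is constant on the local orbits of $R$, including those in $H$. Lemma~\ref{lio}, applied to $H$, gives $R|_H=0$. This is a contradiction.

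Assume now that $\ell_j$ has neither a zero nor a pole along $H$. By (b), all the functions $Rw_i$ vanish on $H$. As $\pi|_H$ is generically an immersion, $R$ is transversal to $H$. Therefore $T_j$ lowers every non-zero order along $H$ by exactly $e$. Let $r$ be the ramification index of $\pi$ along $H$. An irreducible polynomial $\varphi(w)$ defining $\pi(H)$ has order $r$, and $T_j\varphi$ has no pole along $H$. So $2\leq e\leq r$.

The functions $\ell_i$, $i\neq j$, are first integrals of the transversal field $R$. Hence they have neither zeros nor poles along $H$, and their restrictions to $H$ remain algebraically independent. The group of covering transformations fixing $H$ pointwise is cyclic of order $r$. If one of its elements maps $\ell_j$ to a multiple of $\ell_j$, then by this independence it fixes every $\ell_i$, so it is the identity. A generator $\gamma$ therefore satisfies
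$$\ell_j\circ\gamma=c\,\ell_a,\qquad\ell_j\circ\gamma^{-1}=\tilde c\,\ell_b,\qquad a,b\neq j.$$
Both functions agree with $\ell_j$ on $H$, so $a=b$ and $c=\tilde c$. Thus $\gamma^2$ fixes $\ell_j$, whence $r=2$ and $e=2$.

The function $\psi=\ell_j-\ell_j\circ\gamma$ is odd under $\gamma$, so it has odd order along $H$. On the other hand $T_j\psi=\ell_j$ has order zero, so the order of $\psi$ is $e=2$. This is again a contradiction.
\end{proof}

\begin{proposition}\label{spl}
Assume that $k\geq1$. After a homogeneous polynomial change of coordinates, we have $w=(w',w'')\in\CC^k\times\CC^{n-k}$ and
$$G=Q(\DD^k)\times G_0.$$
Here $Q:\CC^k\to\CC^k$ is a homogeneous covering. It is the quotient map of a finite group $\Gamma$ of unitary monomial matrices which contains no diagonal reflection. After the $\ell_j$ are multiplied by suitable constants, the coordinates $x_j$ of $Q^{-1}(w')$ are positive rational powers of the $\ell_j$.
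\end{proposition}

\begin{proof}
Let $T$ be one of the fields $T_j$, or their sum. It is regular and commutes with $E_G$. So it preserves the spaces $\CC[V]_d$ and has a global complex flow $e^{\tau T}$. Almost everywhere $\xi(T)\in\{0,1\}$. Hence, on the regular part of $V$,
$$u\circ e^{i\theta T}=u\quad(\theta\in\mathbb R),\qquad u\leq u\circ e^{\tau T}\leq u+\tau\quad(\tau\geq0).$$
Consider the supremum norm over $\pi^{-1}(G)$. These relations show that $T$ is diagonalizable on each $\CC[V]_d$, and that $T$ and $E_G-T$ have non-negative real eigenvalues.

For almost every $v$ the function $\mathbb R\ni\tau\mapsto u(e^{\tau T}v)$ is convex, with derivative $0$ or $1$ almost everywhere. The decreasing limits
$$\alpha_T=\lim_{\tau\to-\infty}u\circ e^{\tau T},\qquad\beta_T=\lim_{\tau\to+\infty}(u\circ e^{\tau T}-\tau)$$
are plurisubharmonic or identically $-\infty$. It follows that
\begin{equation}\label{max}
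u=\max(\alpha_T,\beta_T),
\end{equation}
and that $\beta_T=u$ almost everywhere on $\{\xi(T)=1\}$. This set has positive measure, so $\beta_T$ is finite almost everywhere. Thus almost every forward orbit eventually stays in $\{\xi(T)=1\}$, up to a null set of times.

Take first $T=T_j$. The function $\beta_{T_j}-\log|\ell_j|$ is invariant under the flow, and outside a null set it takes finitely many values on $A_j$. Hence it takes finitely many values outside a null subset of $V$. It belongs to $W^{1,1}_{\rm loc}$ on a connected Zariski open set, so it is constant. Multiply $\ell_j$ by a positive number to get $\beta_{T_j}=\log|\ell_j|$. Then $\log|\ell_j|\leq u$, with equality almost everywhere on $A_j$. In particular the $\ell_j$ are regular. The Galois group permutes the functions $\beta_{T_j}$, so it now acts by unitary monomial matrices.

Now take $T=\sum T_j$, and write $\alpha=\alpha_T$, $\beta=\beta_T$. The function $\beta-\max_j\log|\ell_j|$ is invariant under the flow and vanishes almost everywhere on $\bigcup A_j$. Therefore
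\begin{equation}\label{beta}
\beta=\max_j\log|\ell_j|.
\end{equation}
The field $T$ is Galois invariant, so it is a polynomial field on $\CC^n$. Choose new homogeneous coordinates which are eigenfunctions of $T$. Then $T=\sum a_iw_i\,\partial/\partial w_i$ with $0\leq a_i\leq m_i$. Let $w'$ consist of the coordinates with $a_i=m_i$, and $w''$ of those with $a_i=0$.

The function $\alpha$ is upper semicontinuous and invariant under the flow of $T$, which contracts each affine space $\{w''={\rm const}\}$ to a point as $\tau\to-\infty$. So $\alpha$ is bounded above on each of these spaces, and hence constant on it. Thus $\alpha=\alpha(w'')$. Using $E_G-T$ we get in the same way $\beta=\beta(w')$. Since $\alpha(0)=\beta(0)=-\infty$ and $u$ is finite outside the origin, (\ref{max}) shows that $w=(w',w'')$. Therefore
$$G=\{\beta<0\}\times G_0,\qquad G_0=\{\alpha<0\}.$$

By (\ref{beta}), the coefficients of the characteristic polynomial of $\ell_j$ over $\CC[w]$ are bounded in $w''$. So $\ell_j$ is integral over $\CC[w']$, and $w'$ has at least $k$ components. It has at most $k$ components, since the $k$ functions $\ell_j$ vanish together exactly over $\{w'=0\}$. Thus $(\ell_1,\ldots,\ell_k,w'')$ are local coordinates at generic points of $V$, and $w'$ depends on the $\ell_j$ only. By (\ref{max}) and (\ref{beta}) the pair $(\ell_j,\ell_j\,\partial/\partial\ell_j)$ is a face. Hence $T_j=\ell_j\,\partial/\partial\ell_j$.

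Decompose the components of $w'$ into joint eigenfunctions of the commuting fields $T_j$. The summands are monomials in the $\ell_j$ with non-negative exponents, and the exponents are rational because the summands are algebraic. So $w'=Q(x)$, where $x_j=\ell_j^{1/N}$ for some $N$ and $Q$ is a polynomial mapping with homogeneous components. By (\ref{beta}), $\beta\circ Q=N\max_j\log|x_j|$. Therefore $Q$ is a homogeneous covering, and $Q^{-1}(\{\beta<0\})=\DD^k$.

Let $\Gamma$ be the finite group of unitary monomial matrices $\gamma$ with $Q\circ\gamma=Q$. Suppose that $x$ is generic and $Q(\tilde x)=Q(x)$. Then $(x_j^N)$ and $(\tilde x_j^N)$ are the values of $(\ell_j)$ at two points of one fibre of $\pi$. Hence $\tilde x=\gamma x$, where $\gamma$ belongs to a fixed finite set of unitary monomial matrices. Since $x$ is generic, $\gamma\in\Gamma$. So $\CC^k/\Gamma\to\CC^k$ is finite and birational, and thus an isomorphism.

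Finally, the diagonal reflections in $\Gamma$ generate a normal subgroup, which multiplies each $x_j$ independently by the $n_j$-th roots of unity for some $n_j$. We replace $x_j$ by $x_j^{n_j}$ and $\Gamma$ by the quotient group, which contains no diagonal reflection.
\end{proof}

From now on we use these coordinates and write $f=(f',f'')$, $Y=(Y',Y'')$. If $k=0$, we put $w''=w$ and $G_0=G$.

\begin{lemma}\label{sep}
The branches of $Y''$ do not depend on $w'$. As algebraic functions of $w''$ they are ramified only over invariant hypersurfaces.
\end{lemma}

\begin{proof}
For $k=0$ this holds by the definition of $k$, and for $k=n$ there is nothing to prove. Let $0<k<n$ and put $\xi''=2\partial\alpha$. For almost every $w''$ consider
$$P\bigl((w',s\cdot w''),\xi''_{s\cdot w''},\lambda\bigr).$$
Its coefficients are polynomials in $w',s,s^{-1}$. If $|s|=e^{-\alpha(w'')}$ and $w'$ is small, then $u=\alpha$ near $(w',s\cdot w'')$, so the coefficients are real by Lemma~\ref{real}. Being holomorphic in $w'$, they do not depend on $w'$. This holds for $s$ on a circle, and hence for all $s$. Taking $s=1$, we see that the roots $\xi''_{w''}(Y''(w',w''))$ do not depend on $w'$.

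So every branch of the algebraic field $R=(0,\partial Y''/\partial w'_i)$ is annihilated by $\xi''$ almost everywhere. It is also annihilated by $\partial\beta$. By (\ref{max}), $\xi(R)=0$ almost everywhere, and $R=0$ by Lemma~\ref{lio}.

Suppose that $Y''$ is ramified over a non-invariant hypersurface $W_0$. Then $Y$ is ramified over $\CC^k\times W_0$. By Lemma~\ref{ref}(a), some $\ell_j$ is a non-zero constant on a hypersurface over $\CC^k\times W_0$. This contradicts (\ref{beta}) as $w'\to0$.
\end{proof}

\section{Proofs of Theorems~\ref{rat}, \ref{fac} and of Corollary~\ref{pol}}

We shall use the following theorem \cite[Section~5.4]{Kob}: the automorphism group of a hyperbolic complex space is a Lie group, and its isotropy subgroups are compact. It applies to bounded domains in cones. The two group-theoretic arguments below adapt to cones facts that are well known for domains in $\CC^n$, compare \cite{Kau} and \cite{BKU}.

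\begin{proof}[Proof of Theorem~\ref{fac}]
\emph{The component $f''$.} If $k=n$, let $V_0=M$ be a point. Otherwise let $V_0$ be the normalization of the irreducible graph of $Y''$ over $\CC^{n-k}$. By Lemmas~\ref{sep} and~\ref{cov}, the projection $q_0:V_0\to\CC^{n-k}$ is a homogeneous covering. Put $M=q_0^{-1}(G_0)$. The mapping $(f'',df''(E_D))$ takes values in the graph, and $f''$ is open. So it lifts to a holomorphic mapping $g:D\to M$ with $f''=q_0\circ g$. The mapping $(f',g):D\to Q(\DD^k)\times M$ is proper and finite, and its target is connected, normal and $n$-dimensional. Hence it is open and onto, and so is $g$.

On $M$ the field $Y''$ is single-valued and meromorphic. For each local holomorphic function $h$ we have $(Y''h)\circ g=E_D(h\circ g)$. Thus $Y''h$ is locally bounded, and $Y''$ is holomorphic by normality. The integral curves of $iY''$ are $\theta\mapsto g(e^{i\theta}\cdot z)$. So $iY''$ generates a circle subgroup of $\aut(M)$.

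The cone structure gives another circle subgroup. Maximal compact tori of a connected Lie group are conjugate. Hence there is $\Phi\in\aut(M)$ such that $p_0=\Phi^{-1}\circ g$ satisfies
$$p_0(e^{i\theta}\cdot z)=\kappa_\theta(p_0(z)),$$
where the circle action $\kappa$ commutes with that of the cone. Then $\kappa$ preserves the spaces $\CC[V_0]_d$, which are the eigenspaces in $\mathcal O(M)$ of the latter action. So $\CC[V_0]$ has non-constant homogeneous generators $h_i$ that are eigenfunctions of $\kappa$. Each $h_i\circ p_0$ is a non-constant holomorphic eigenfunction of the circle action on $D$, that is, a homogeneous polynomial. Thus $p_0$ is regular with homogeneous components, and
\begin{equation}\label{second}
f''=q_0\circ\Phi\circ p_0.
\end{equation}
If $k=0$, the proof is complete.

\medskip
\emph{The covering $\sigma$.} Let $k\geq1$. By Proposition~\ref{spl}, $G$ has a polydisc factor. Let $\widehat D$ be the normalization of an irreducible component of
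$$\{(z,x)\in D\times\DD^k:\ f'(z)=Q(x)\}.$$
The projection $\sigma:\widehat D\to D$ is a finite Galois covering whose group is a subgroup of $\Gamma$. The mapping
\begin{equation}\label{lift}
(x,g\circ\sigma):\widehat D\to\DD^k\times M
\end{equation}
is proper and finite. At generic points $f$ carries $E_D$ to a branch of $Y$, and $x_j$ is a rational power of a branch of $\ell_j\circ f$. By Lemma~\ref{one},
\begin{equation}\label{ode}
E_Dx_j\ \text{ is an algebraic function of }x_j,\qquad j=1,\ldots,k.
\end{equation}

We claim that $\sigma$ is ramified only over invariant hypersurfaces. Let $H\subset\widehat D$ be a prime divisor fixed pointwise by a covering transformation $\gamma\neq1$. Since (\ref{lift}) is finite, $x|_H$ has rank at least $k-1$. So $\gamma$ is a reflection, and $x(H)$ contains an open part of its mirror. As $\gamma$ is not diagonal, the mirror has the form $\{x_a=\zeta x_b\}$ with $a\neq b$ and $|\zeta|=1$. In particular $x_a$ is non-constant on $H$. By (\ref{ode}), near a generic point of $H$ we have $E_Dx_a=\rho(x_a)$ with $\rho$ holomorphic. Since $\gamma$ preserves $E_D$, the function $x_a\circ\gamma$ satisfies the same equation. Hence $\psi=x_a-x_a\circ\gamma$ divides $E_D\psi$. Now $\psi$ vanishes on $H$, but not identically. If $E_D$ were transversal to $\sigma(H)$, it would lower the order of $\psi$ along $H$. This proves the claim.

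By Lemma~\ref{cov}, $\widehat D=\sigma^{-1}(D)$ for a homogeneous covering $\sigma:\widehat V\to\CC^n$.

\medskip
\emph{The component $f'$.} Expand $x_j=\sum_{d\geq0}h_d$ on $\widehat D$, with $h_d\in\CC[\widehat V]_d$. By (\ref{ode}), near a generic point and for $t$ close to $1$, the function $x_j(t\cdot v)$ depends only on $t$ and $x_j(v)$. Hence $dh_d\wedge dx_j=0$ for all $d$, and so $dh_d\wedge dh_e=0$ for all $d,e$. Contracting with the Euler field, we find that $h_d^{\,e}/h_e^{\,d}$ is constant whenever $d,e>0$ and $h_d,h_e\neq0$.

Let $d_0$ be the greatest common divisor of the positive $d$ with $h_d\neq0$. Write it as a finite integer combination $\sum\nu_dd$ of these numbers, and put $p_j=\prod h_d^{\nu_d}$. Then $h_d=c_d\,p_j^{d/d_0}$ with constants $c_d$. By normality $p_j$ is regular, and it is homogeneous of degree $d_0$. The image $p_j(\widehat D)$ is a disc centered at $0$; rescaling $p_j$ we may assume that it is $\DD$. Thus
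$$x_j=B_j\circ p_j$$
for a holomorphic function $B_j:\DD\to\DD$.

Put $p=(p_1,\ldots,p_k,p_0\circ\sigma)$. The proper mapping (\ref{lift}) is equal to $(B_1\times\cdots\times B_k\times\Phi)\circ p$. Hence $p:\widehat D\to\DD^k\times M$ is proper and finite, and therefore onto. It follows that $B_1\times\cdots\times B_k\times\Phi$ is proper. So the $B_j$ are non-constant finite Blaschke products. Finally, $q=Q\times q_0$ is a homogeneous covering once the weights on the two factors are multiplied by suitable integers. Together with (\ref{second}) this gives (\ref{main}).
\end{proof}

\begin{remark}\label{env}
On a bounded quasi-circular domain containing $0$, every holomorphic function is the locally normally convergent sum of its homogeneous components. The domain of convergence of such a series is pseudoconvex and quasi-balanced. Hence the envelope of holomorphy is a bounded pseudoconvex quasi-balanced domain in $\CC^n$. By Kerner's theorem \cite{Ker}, a proper holomorphic mapping between domains in $\CC^n$ extends to a proper mapping between their envelopes of holomorphy. So Theorem~\ref{fac} applies to the extension of every proper holomorphic mapping between bounded quasi-circular domains containing the origin.
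\end{remark}

\begin{proof}[Proof of Theorem~\ref{rat}]
By Remark~\ref{env} we may assume that (\ref{main}) holds. Since $f(0)=0$, $p(0)=0$ and $q^{-1}(0)=\{0\}$, the automorphism $\Phi$ belongs to the compact group $K\subset\aut(M)$ fixing the vertex.

We check that $\Phi$ is regular. By the Peter--Weyl theorem, the space $\mathcal F$ of $K$-finite functions is dense in $\mathcal O(M)$. As $K$ contains the circle action of the cone, $\mathcal F$ is a graded subspace of $\CC[V_0]$. The continuous projection onto the finite-dimensional space $\CC[V_0]_d$ maps $\mathcal F$ into itself, and its image is dense in $\CC[V_0]_d$. Hence $\mathcal F=\CC[V_0]$, and $\Phi^*$ preserves $\CC[V_0]$.

Now (\ref{main}) shows that $f\circ\sigma$ is a rational mapping on $\widehat V$. Its average over the fibres of $\sigma$ is a rational mapping on $\CC^n$, and it equals $f$ on $D$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{pol}]
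a) The domain $D$ is pseudoconvex, being a proper preimage of $G$. By Remark~\ref{env} it is quasi-balanced. In Theorem~\ref{fac} we must have $k=0$, so $f=q\circ\Phi\circ p$. We have just seen that $\Phi$ is regular and fixes $0$. Hence $f$ is polynomial. The set $p^{-1}(0)$ is $\CC^*$-invariant and meets $D$ in a finite set, so it is $\{0\}$. Thus $f^{-1}(0)=\{0\}$. If $df(0)$ is invertible, then $f$ has multiplicity one.

b) Let $G=Q(\DD^k)\times G_0$, where $Q$ is the quotient map of $\Gamma$. A monomial representation is a sum of representations induced from characters. So, after conjugation by a diagonal unitary matrix, all non-zero entries of the elements of $\Gamma$ are $N$-th roots of unity for some $N$. Put
$$B(\zeta)=\zeta\,\frac{2\zeta^N-1}{2-\zeta^N}.$$
The mapping $B\times\cdots\times B$ commutes with $\Gamma$. Hence it induces a proper holomorphic self-mapping $b$ of $Q(\DD^k)$ with $b(0)=0$. As $B$ has a pole in $\CC$ and $Q$ is proper on $\CC^k$, the mapping $b$ is not polynomial. It remains to take $b\times{\rm id}$.
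\end{proof}

\begin{example}\label{ex}
The only factor in (\ref{main}) that can fail to be rational is $\Phi$, and it may be transcendental. For irrational $a>0$ and $0<c<1$, the mapping
$$(z_1,z_2)\mapsto\left(\frac{z_1-c}{1-cz_1},\ \frac{(1-c^2)^{1/(2a)}}{(1-cz_1)^{1/a}}\,z_2\right)$$
is a well-known non-algebraic automorphism of $\{|z_1|^2+|z_2|^{2a}<1\}$. So the condition $f(0)=0$ in Theorem~\ref{rat} cannot be dropped.

Non-trivial groups $\Gamma$ occur even when all weights are equal. Let $Q(x_1,x_2)=(x_1^2+x_2^2,\,x_1x_2)$. This is the quotient map of the group generated by $-{\rm id}$ and the transposition of the coordinates, and $Q(\DD^2)$ is a balanced domain. Every odd finite Blaschke product $B$ induces an origin-preserving proper self-mapping $f$ of this domain, given by $f\circ Q=Q\circ(B\times B)$. This is (\ref{main}) with $\sigma=q=Q$ and $p={\rm id}$.
\end{example}

\begin{thebibliography}{99}

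\bibitem{Ale} H.~Alexander, \emph{Proper holomorphic mappings in $\CC^n$}, Indiana Univ. Math. J. 26 (1977), 137--146.

\bibitem{Bel1} S.~Bell, \emph{Proper holomorphic mappings between circular domains}, Comment. Math. Helv. 57 (1982), 532--538.

\bibitem{Bel2} S.~Bell, \emph{Proper holomorphic mappings that must be rational}, Trans. Amer. Math. Soc. 284 (1984), 425--429.

\bibitem{Bel3} S.~Bell, \emph{Algebraic mappings of circular domains in $\CC^n$}, in: Several Complex Variables (Stockholm, 1987/1988), Math. Notes 38, Princeton Univ. Press, 1993, 126--135.

\bibitem{Ber-Pat} F.~Berteloot, G.~Patrizio, \emph{A Cartan theorem for proper holomorphic mappings of complete circular domains}, Adv. Math. 153 (2000), 342--352.

\bibitem{Bha-Jan} G.~Bharali, J.~Janardhanan, \emph{Proper holomorphic maps between bounded symmetric domains revisited}, Pacific J. Math. 271 (2014), 1--24.

\bibitem{BKU} R.~Braun, W.~Kaup, H.~Upmeier, \emph{On the automorphisms of circular and Reinhardt domains in complex Banach spaces}, Manuscripta Math. 25 (1978), 97--133.

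\bibitem{Car} H.~Cartan, \emph{Les fonctions de deux variables complexes et le probl\`eme de la repr\'esentation analytique}, J. Math. Pures Appl. (9) 10 (1931), 1--114.

\bibitem{Din-Sel} G.~Dini, A.~Selvaggi Primicerio, \emph{Proper holomorphic mappings between generalized pseudoellipsoids}, Ann. Mat. Pura Appl. (4) 158 (1991), 219--229.

\bibitem{Edi-Zwo} A.~Edigarian, W.~Zwonek, \emph{Geometry of the symmetrized polydisc}, Arch. Math. 84 (2005), 364--374.

\bibitem{Eva-Gar} L.~C.~Evans, R.~F.~Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

\bibitem{SGA} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem{Isa-Kru} A.~V.~Isaev, N.~G.~Kruzhilin, \emph{Proper holomorphic maps between Reinhardt domains in $\CC^2$}, Michigan Math. J. 54 (2006), 33--63.

\bibitem{Kau} W.~Kaup, \emph{\"Uber das Randverhalten von holomorphen Automorphismen beschr\"ankter Gebiete}, Manuscripta Math. 3 (1970), 257--270.

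\bibitem{Ker} H.~Kerner, \emph{\"Uber die Fortsetzung holomorpher Abbildungen}, Arch. Math. 11 (1960), 44--49.

\bibitem{Kob} S.~Kobayashi, \emph{Hyperbolic Complex Spaces}, Grundlehren Math. Wiss. 318, Springer, 1998.

\bibitem{Kos1} \L.~Kosi\'nski, \emph{Geometry of quasi-circular domains and applications to tetrablock}, Proc. Amer. Math. Soc. 139 (2011), 559--569.

\bibitem{Kos2} \L.~Kosi\'nski, \emph{Holomorphic mappings preserving Minkowski functionals}, J. Math. Anal. Appl. 409 (2014), 643--648.

\bibitem{Lem} L.~Lempert, \emph{La m\'etrique de Kobayashi et la repr\'esentation des domaines sur la boule}, Bull. Soc. Math. France 109 (1981), 427--474.

\bibitem{Rem-Ste} R.~Remmert, K.~Stein, \emph{Eigentliche holomorphe Abbildungen}, Math. Z. 73 (1960), 159--189.

\end{thebibliography}

\end{document}
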